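# Lifts of Frobenius and Chromatic Height

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cyclotomic base is a bounded below $\mathbb E_\infty$ ring whose Tate-valued Frobenius lifts from $C_p$ to the circle group. We prove that every nonzero $p$-complete cyclotomic base has infinite chromatic height, and so detects nilpotence. If its homotopy is a polynomial ring on even generators, it splits as a sum of copies of $\mathrm{BP}$. We also construct Witt vectors for cyclotomic bases. Applied to $\mathbb F_p$, they give an even $\mathbb E_\infty$ ring of infinite height, and they explain the cyclotomic rigidity of $\mathrm{MU}$.

## 1. Introduction

### 1.1 Background and Main Results

Nikolaus and Scholze [NS] equip every $\mathbb E_\infty$ ring $A$ with a Frobenius $\varphi:A\to A^{tC_p}$. A bounded below $A$ is a *cyclotomic base* (at $p$) if it comes with an $\mathbb E_\infty$ lift
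$$\psi:A\to (A^{t\mathbb T})_p$$
of $\varphi$ ([HRW, Definition 3.2.1], [CL, §3]). This is the structure needed to make $\mathrm{THH}(-/A)$ cyclotomic.

The sphere is an example, and so is $\mathrm{MU}$, by work of Devalapurkar, Hahn, Raksit and Yuan (cf. [Dev, Example 7.1.4]). Carmeli and Luecke [CL] obtained lifts for all $\mathrm{MU}\langle n\rangle$ from their sharp construction, and proved that $\mathrm{MU}$ is rigid as a cyclotomic base. On the other hand, $\mathbb F_p$ and $\mathbb Z$ are not examples, because of the operations $\beta P^i$. We believe the failure for $\mathrm{ku}$ is also known to experts.

The known examples are large, and one would like a small base adapted to each chromatic height. Our first theorem says that there is none.

**Theorem A** (3.4, 3.5). *Let $A$ be a cyclotomic base with $A/p\neq0$. Then $K(h)_*A\ne0$ for all $0\le h\le\infty$. Moreover, $\mathrm{BP}_*Z\to \mathrm{BP}_*(A\otimes Z)$ is injective for every spectrum $Z$, and the unit $\mathbb S\to\mathrm{BP}_p$ factors through $A$.*

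In particular, $A$ detects nilpotence at $p$ [HS]. The theorem excludes $\mathrm{ko}$, $\mathrm{ku}$, $\mathrm{tmf}$, $K(\mathbb Z)$ and, at $p=2$, every $\mathrm{MO}\langle n\rangle$ (cf. [CL, Theorem 5.1]). It also excludes every nonzero $p$-complete algebra over one of these.

The first assertion only needs $\psi$ to be a unital map of *spectra*, and it does not need $A$ to be $\mathbb E_\infty$. We call this reduced structure a *weak lift* (Definition 2.1). Thus the theorem also rules out less commutative bases of finite height, such as $\mathrm{BP}\langle n\rangle$.

For polynomial rings we determine exactly when a weak lift exists.

**Theorem B** (4.2). *Let $A$ be a $p$-complete $\mathbb E_\infty$ ring such that $\pi_*A$ is polynomial over $\mathbb Z_p$ on generators of positive even degree, finitely many in each degree. Then its Frobenius has a weak lift if and only if $A$ is a sum of even suspensions of $\mathrm{BP}_p$.*

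These results are chromatic versions of two facts about $\delta$-rings: $p$ is not nilpotent in a nonzero $\delta$-ring, and $p$-torsion elements are nilpotent (cf. [BS, §2]). Joyal [Joy] showed that Witt vectors are cofree $\delta$-rings, and this too has an analog.

**Theorem C** (5.1). *Let $R$ be a connective, even, $p$-complete $\mathbb E_\infty$ ring. There is an even cyclotomic base $\mathbb W(R)$ with*
$$\mathrm{Map}_{\mathrm{cyc}}(A,\mathbb W(R))\simeq \mathrm{Map}_{\mathbb E_\infty}(A,R)$$
*for all connective cyclotomic bases $A$.*

So every connective cyclotomic base with $A/p\ne0$ maps to an even one of the form $\mathbb W(k)$, with $k$ a field of characteristic $p$. The ring $\mathbb W(\mathbb F_p)$ is built from $\mathbb F_p$ by Tate constructions, limits and connective covers alone, yet by Theorem A it has infinite height. In Section 6 we show that $\mathrm{MU}_p\to\mathbb W(\mathbb F_p)$ is injective on homotopy. This extends the rigidity theorem of [CL] to each single prime and to arbitrary connective sources.

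**Remark 1.1** (Earlier work). The step which lowers degrees in Proposition 3.2 is modeled on Quillen's proof that $\mathrm{MU}^*(X)$ is generated in nonnegative degrees [Qui]. Dividing a lifted power operation by the $p$-series is the idea behind Vishik's symmetric operations [Vis1], which he used to bound the degrees of relations in algebraic cobordism [Vis2]. Hahn [Hah] proved that the set of heights of an $\mathbb E_\infty$ ring is closed downward. We prove that a lift of Frobenius makes it closed upward. We have not seen the forthcoming work of Devalapurkar, Hahn, Raksit and Yuan mentioned in [CL].

We do not obtain a criterion for the existence of an $\mathbb E_\infty$ lift. Infinite height is not sufficient (Example 4.3).

### 1.2 Conventions

We fix a prime $p$, and all spectra are $p$-local. "Even" means that the odd homotopy groups vanish. We write $\mathbb T$ for the circle group, $L$ for its standard character, and $\lambda=L^p$. Actions are trivial unless indicated. If $Y$ is bounded below, then $(Y^{t\mathbb T})_p=(Y_p)^{t\mathbb T}$, so the $p$-completion of a cyclotomic base is again one.

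For an $\mathrm{MU}$-module $Y$ with $\pi_*Y=M$, we have $\pi_*Y^{h\mathbb T}=M[[t]]$ and $\pi_*Y^{t\mathbb T}=M((t))$, with $|t|=-2$. The *order* of a series is its $t$-adic order. For any Borel $\mathbb T$-spectrum $Y$ there are compatible fiber sequences
$$(Y\otimes S^{-\lambda})^{?\mathbb T}\to Y^{?\mathbb T}\to Y^{?C_p},\qquad ?\in\{h,t\}.\tag{1}$$
For $\mathrm{MU}$-modules, the Thom isomorphism identifies the first map with multiplication by the $p$-series $[p](t)$.

Let $v_i$ be the coefficient of $t^{p^i}$ in $[p](t)$, and let $I_m=(v_0,\dots,v_{m-1})$. Then $[p](t)\equiv v_mt^{p^m}+\cdots$ modulo $I_m$. Write $s_\alpha$ for the Landweber–Novikov operations. We use the following facts [Lan].

- The $s_\alpha$ preserve $I_m$, and they commute with $v_m$ modulo $I_m$.
- The *primitives* of $\mathrm{MU}_*/I_m$, meaning the elements killed by all $s_\alpha$ with $\alpha\neq0$, are $\mathbb F_p[v_m]$ if $m\geq1$ and $\mathbb Z_{(p)}$ if $m=0$.

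## 2. Weak lifts of Frobenius

In this section we isolate the structure used in the proofs and derive a congruence from it. Write $\Delta:Y\to (Y^{\otimes p})^{tC_p}$ for the Tate diagonal. It is natural and lax symmetric monoidal. On $\Omega^\infty Y$ it lifts naturally to the map $y\mapsto y^{\otimes p}$ into $\Omega^\infty(Y^{\otimes p})^{hC_p}$ [NS, §III.1].

**Definition 2.1.** Let $A$ be a bounded below, $p$-complete, homotopy associative ring spectrum. A *weak lift of Frobenius* on $A$ consists of:

1. a $C_p$-equivariant map $\mu:A^{\otimes p}\to A$ whose restriction along $\mathbb S=\mathbb S^{\otimes p}\to A^{\otimes p}$ is equivariantly homotopic to the unit;
2. a map of spectra $\psi:A\to A^{t\mathbb T}$ with $\psi(1)=1$, whose composite to $A^{tC_p}$ is homotopic to $\varphi:=\mu^{tC_p}\circ\Delta$.

If $A$ is $\mathbb E_\infty$, we always take $\mu$ to be the multiplication.

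**Example 2.2.** A $p$-complete cyclotomic base has a weak lift.

More generally, let $A$ be a bounded below $p$-complete $\mathbb E_1$ ring. Suppose that $A$, with trivial action, is a cyclotomic spectrum under $\mathbb S$, and that $A\to\mathrm{THH}(A)$ has a retraction which is a cyclotomic map under $\mathbb S$. Take $\mu$ to be $A^{\otimes p}\to\mathrm{THH}(A)\to A$. The cyclotomic Frobenius of $A$ is then $\mu^{tC_p}\circ\Delta$ [NS, §III.2]. Being equivariant, it lifts to $(A^{tC_p})^{h\mathbb T}=A^{t\mathbb T}$ [NS, Lemma II.4.2].

**Example 2.3.** By [CL, §§2.3 and 3], the Frobenius of $\mathrm{MU}$ has an $\mathbb E_\infty$ lift $\psi:\mathrm{MU}\to \mathrm{MU}^{t\mathbb T}$ with coordinate
$$g_t(x)=x\prod_{k=1}^{p-1}\frac{x+_F[k](t)}{[k](t)}=x+\sum_{i\geq1}c_ix^{i+1}.$$
As for any change of coordinate, its effect on homotopy is
$$\psi(f)=f+\sum_{\alpha\ne0}c^\alpha s_\alpha(f),\qquad c^\alpha=\prod_i c_i^{\alpha_i}\in\pi_{2|\alpha|}\mathrm{MU}^{t\mathbb T}.\tag{2}$$
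In particular, $\psi(I_m)\subset I_m((t))$ and $\psi(v_m)\equiv v_m$ modulo $I_m$.

**Construction 2.4.** Let $A$ have a weak lift, and put $X=(\mathrm{MU}\otimes A)_p$. The Tate constructions, the restriction map between them, and $\Delta$ are all lax monoidal. So the product of the structures on $\mathrm{MU}$ and $A$ is a weak lift on $X$.

For a finite spectrum $F$, put $M=\pi_*(X\otimes F)$. This is a bounded below $\mathrm{MU}_*$-module, and the $s_\alpha$ act on it through the factor $\mathrm{MU}$. We obtain $\psi:M\to M((t))$ satisfying
$$\psi(fb)=\psi(f)\psi(b)\qquad (f\in\mathrm{MU}_*,\ b\in M).\tag{3}$$
Classes coming from $\pi_*F$ are primitive and are fixed by $\psi$.

The next lemma says that, modulo the $p$-series, $\psi$ has no poles in large degrees.

**Lemma 2.5.** *There is an integer $c$, depending only on $F$, such that for $n\ge c$ and $b\in M_n$,*
$$\psi(b)\in tM[[t]]+[p](t)\,M((t)).$$

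*Proof.* Suppose the cells of $DF$ have dimensions in $[-d,d]$. View $b$ as a map $Z=\Sigma^nDF\to X$. By naturality, $\varphi\circ b$ is the composite
$$Z\xrightarrow{\Delta}(Z^{\otimes p})^{tC_p}\to X^{tC_p},$$
where the second map is induced by $\mu\circ b^{\otimes p}$.

The Euler class of $L$ identifies the middle term with $(Z^{\otimes p}\otimes S^{-L})^{tC_p}$. The obstruction to lifting $\Delta$ to $(Z^{\otimes p}\otimes S^{-L})^{hC_p}$ is a map
$$Z\to\Sigma(Z^{\otimes p}\otimes S^{-L})_{hC_p}.$$
It is null once $p(n-d)-1>n+d$. For such $n$, the class $\varphi(b)$ therefore comes from some $e\in\pi_nY^{hC_p}$, where $Y=X\otimes F\otimes S^{-L}$.

Consider the boundary of $e$ in (1). It lies in $\pi_{n-1}(Y\otimes S^{-\lambda})^{h\mathbb T}$, which injects into the corresponding Tate group because $M[[t]]\subset M((t))$. There it becomes the boundary of $\varphi(b)$. This is zero, since $\varphi(b)$ lifts to $\psi(b)$.

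So $e$ lifts to $\pi_nY^{h\mathbb T}$, whose image in $M((t))$ lies in $tM[[t]]$. The image of this lift differs from $\psi(b)$ by a class that restricts to zero on $C_p$, and hence by a multiple of $[p](t)$. ∎

## 3. Chromatic height

In this section we prove Theorem A by induction on the height. Throughout, $A\neq0$ has a weak lift and $X$ is as in Construction 2.4. Since $A$ is bounded below and $p$-complete, $X\ne0$.

### 3.1 Height zero

**Proposition 3.1.** *The element $p$ is not nilpotent in $\pi_0X$.*

*Proof.* For a spectrum $Y$, put $\Pi(Y)=Y^{t\mathbb T}\times_{Y^{tC_p}}Y^{hC_p}$. By (1), the cofiber of $Y^{h\mathbb T}\to\Pi(Y)$ is the cofiber of
$$(Y\otimes S^{-\lambda})^{h\mathbb T}\to(Y\otimes S^{-\lambda})^{t\mathbb T}.$$
If $Y$ is an $\mathrm{MU}$-module, $\pi_0$ of this cofiber is the degree 2 part of $\pi_*Y((t))/\pi_*Y[[t]]$. Taking the coefficient of $t^{-1}$ gives a natural homomorphism $r:\pi_0\Pi(Y)\to\pi_0Y$.

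The power map $P(a)=\mu(a^{\otimes p})$ lifts $\Omega^\infty\varphi$ to $\Omega^\infty X^{hC_p}$. Together with $\psi$, it gives a map of spaces $\Omega^\infty X\to\Omega^\infty\Pi(X)$. Composing with $r$, we get a function $\delta:\pi_0X\to\pi_0X$. We claim that there is $z\in\pi_0X$ such that
$$\delta(n)=\frac{n-n^p}{p}+nz\qquad\text{for all integers }n\geq0.\tag{4}$$

Restrict along the unit $\mathbb S\to X$. By Definition 2.1(1), $P$ and $\varphi$ restrict to the corresponding maps for the sphere. We now have two lifts of $\mathbb S\to X^{tC_p}$ to $X^{t\mathbb T}$: the one given by $\psi$, and the one coming from $\mathbb S\to\mathbb S^{t\mathbb T}$. They differ by an element of $\pi_0(X\otimes S^{-\lambda})^{t\mathbb T}$. Since both are maps of spectra, this difference contributes a term $nz$ to $\delta(n)$.

It remains to compute with the second lift, and we may do so in $\Pi(\mathrm{MU})$. Since $\pi_1\mathrm{MU}^{tC_p}=0$, a class in $\pi_0\Pi(\mathrm{MU})$ is determined by its two projections. The $C_p$-set $\{1,\dots,n\}^p$ has $n$ fixed points and $(n^p-n)/p$ free orbits, and the transfer of $1$ is $[p](t)/t$. So our class is
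$$\Big(n,\ n+\frac{n^p-n}{p}\cdot\frac{[p](t)}{t}\Big).$$
Modulo $\pi_0\mathrm{MU}^{h\mathbb T}$, it equals $\big([p](t)\cdot\frac{n-n^p}{p}t^{-1},\,0\big)$. This proves (4).

If $p^N=0$ with $N\geq 1$, then (4) gives
$$0=\delta(0)=\delta(p^N)=p^{N-1}(1-p^{N(p-1)}).$$
So $p^{N-1}=0$. By induction $1=0$, a contradiction. ∎

### 3.2 The inductive step

Fix $m\geq0$. If $m\geq1$, assume that $K(m)_*A\ne0$. Choose a finite spectrum $F$ of type $m$ with a class $1\in\pi_0F$ that is nonzero in $K(m)_*F$. For $m=0$ take $F=\mathbb S$. Otherwise take $F=F_0\otimes DF_0$, with $F_0$ of type $m$. Put
$$M=\pi_*(X\otimes F),\qquad R=\mathrm{MU}_*/I_m,\qquad v=v_m.$$

Let $\overline M$ be the image of $M$ in $(M/I_mM)[v^{-1}]$. By (2) and (3), $\psi$ induces a $v$-linear map $\overline M\to\overline M((t))$. The $s_\alpha$ also act $v$-linearly on $\overline M$. We study the fractions that become integral in $\overline M$:
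$$\Lambda=\{f\in R[v^{-1}]\ :\ f\cdot1\in\overline M\subset\overline M[v^{-1}]\}.$$
This is a graded $R$-submodule of $R[v^{-1}]$, closed under the $s_\alpha$. Write $\mathfrak m=(p,\mathrm{MU}_{>0})$.

**Proposition 3.2.** *We have $\Lambda_n=(\mathfrak m\Lambda)_n$ for all sufficiently large $n$.*

*Proof.* Let $f\in\Lambda_n$, with $n\geq c$ as in Lemma 2.5, and lift $f\cdot 1$ to $b\in M_n$. In $R[v^{-1}]((t))$ the series $[p](t)$ is $t^{p^m}$ times a unit power series. So we may define
$$w=\sum_i w_it^i:=\psi(f)/[p](t)\in R[v^{-1}]((t)).$$

By Lemma 2.5, in $\overline M[v^{-1}]((t))$ we have
$$\psi(f)\cdot1=\psi(b)=b'+[p](t)\,w',\qquad b'\in t\overline M[[t]],\quad w'\in\overline M((t)).$$
Hence $w\cdot 1-w'=b'/[p](t)$ has order at least $1-p^m$. It follows that $w_i\in\Lambda$ for all $i\le-p^m$.

Write $[p](t)=\sum_{j\geq p^m}a_jt^j$ over $R$, and let $c^\alpha_0$ be the constant term of $c^\alpha$. Compare constant terms in $\psi(f)=[p](t)w$, using (2):
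$$f=\sum_{j\geq p^m}a_jw_{-j}-\sum_{\alpha\neq0}c_0^\alpha\, s_\alpha(f).$$
Both sums are finite. Each $a_j$ is $p$ or has positive degree, and each $c^\alpha_0$ has positive degree. The elements $w_{-j}$ and $s_\alpha(f)$ lie in $\Lambda$. Thus $f\in\mathfrak m\Lambda$. ∎

**Proposition 3.3.** *The $R$-module $\Lambda$ is finitely generated.*

*Proof.* We first show that $\Lambda$ is bounded below and that its primitives are finitely generated over $\mathbb Z_{(p)}$ in each degree.

Suppose $m\geq1$. The map $M\to K(m)_*(A\otimes F)$ factors through $\overline M$ and sends $1$ to a nonzero class. So $1\ne0$ in $\overline M[v^{-1}]$. Since $\overline M$ is bounded below, $v^j\notin\Lambda$ for $j\ll0$. Now take any nonzero $f\in\Lambda$ and apply operations $s_\alpha$, $\alpha\ne0$, as long as the result stays nonzero. This terminates, because it lowers the degree of the numerator. It ends at a nonzero primitive of degree at most $|f|$, which is a scalar multiple of a power of $v$. So $\Lambda$ is bounded below.

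Suppose $m=0$. Then $\Lambda\subset\mathrm{MU}_*\otimes\mathbb Q$ is bounded below, and its primitives are $\Lambda_0\subset\mathbb Q$. If $1/p\in\Lambda$, then $p^N(1-pb)=0$ for some $N$ and some $b\in\pi_0X$. Since $X$ is $p$-complete, $1-pb$ is a unit, which contradicts Proposition 3.1. So $\Lambda_0=\mathbb Z_{(p)}$.

In both cases, consider the map
$$(s_\alpha):\Lambda_n\to\bigoplus_{\alpha\ne0}\Lambda_{n-2|\alpha|}.$$
The sum is finite and the kernel consists of primitives. By induction on $n$, every $\Lambda_n$ is finitely generated over $\mathbb Z_{(p)}$. By Proposition 3.2 and Nakayama's lemma, $\Lambda$ is generated in finitely many degrees. ∎

**Theorem 3.4.** *If $A\neq0$ has a weak lift of Frobenius, then $K(h)_*A\neq0$ for all $0\le h\le\infty$.*

*Proof.* The case $h=\infty$ holds because $A$ is bounded below and $p$-complete. The case $h=0$ follows from Proposition 3.1. For the inductive step, keep the notation above and suppose that $K(m+1)_*A=0$.

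For $a\geq1$, let $N_a=(\mathrm{MU}\otimes F)/v_m^a$. This is a compact $\mathrm{MU}$-module on which $v_0,\dots,v_m$ act nilpotently. It therefore lies in the thick subcategory generated by $\mathrm{MU}/(v_0,\dots,v_m)$. The spectrum $v_{m+1}^{-1}\mathrm{MU}/(v_0,\dots,v_m)$ is Bousfield equivalent to $K(m+1)$ [Rav, Theorem 2.1]. Hence
$$v_{m+1}^{-1}(X\otimes F)/v_m^a\simeq A\otimes v_{m+1}^{-1}N_a=0.$$

Thus $v_{m+1}^N\cdot1\in v_m^aM$ for some $N$, which means $v_{m+1}^N/v_m^a\in\Lambda$. As $v_m$ does not divide $v_{m+1}^N$ in $R$, the elements of $\Lambda$ have unbounded denominators. This contradicts Proposition 3.3. ∎

### 3.3 Consequences

**Corollary 3.5.** *Let $A$ be a cyclotomic base with $A/p\ne0$. Then $\mathrm{BP}_*Z\to\mathrm{BP}_*(A\otimes Z)$ is injective for all $Z$, and $\mathbb S\to\mathrm{BP}_p$ factors through $A$.*

*Proof.* For injectivity we may assume that $Z$ is finite. By the Landweber filtration theorem, $\mathrm{BP}_*Z$ has a finite filtration by shifts of modules $\mathrm{BP}_*/I_j$. Choose $h\geq 1$ at least as large as all these $j$.

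By Theorem 3.4, applied to $A_p$, we have $L_{T(h)}A\neq0$. The chromatic Nullstellensatz [BSY] states that such an $\mathbb E_\infty$ ring maps to a Lubin–Tate theory $E$ of height $h$.

The module $N=\mathrm{BP}_*E$ is flat over $\mathrm{BP}_*$, and $\mathrm{BP}_*(E\otimes Z)=N\otimes_{\mathrm{BP}_*}\mathrm{BP}_*Z$. So it suffices to show that $\mathrm{BP}_*/I_j\to N/I_j$ is injective for $j\le h$. Its kernel is a subcomodule, so if it is nonzero it contains a power of $v_j$. But $v_j$ is not nilpotent in $E_*/I_j$, and so it is not nilpotent in $N/I_j$.

Since $\mathrm{BP}$ has finite type, $\mathrm{BP}_p$ is the Brown–Comenetz dual of some spectrum $Z$. Dualizing the injection for this $Z$ shows that $[\mathrm{BP}\otimes A,\mathrm{BP}_p]\to[\mathrm{BP},\mathrm{BP}_p]$ is surjective. Extend the completion map over $\mathrm{BP}\otimes A$ and restrict to $A$. ∎

**Remark 3.6.** The assumption that $A$ is bounded below cannot be dropped. The ring $L_h\mathrm{MU}$ has height $h$, and both of its Tate constructions are $L_h$-local. So the lift of Example 2.3 extends to an $\mathbb E_\infty$ lift of the Frobenius of $L_h\mathrm{MU}$.

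## 4. Even rings

In this section $A$ is a connective $p$-complete $\mathbb E_\infty$ ring whose homotopy is even and torsion free. Then
$$M=\pi_*X=(\pi_*A)[b_1,b_2,\dots].$$
The ideals $I_m\subset\pi_*A$, defined using any complex orientation of $A$, extend to the ideals $I_mM$. The two versions of $v_m$ agree modulo $I_m$.

For $b\in M_{2n}$ we have $\varphi(b)=\big(\prod_{k=1}^{p-1}[k](t)\big)^nP(b)$. Here $P(b)\in M[[t]]/[p](t)$ is the total power operation, whose constant term is $b^p$ (cf. [NS, §IV.1]). So if $A$ has a weak lift, we can write
$$\psi(b)=\tilde b+[p](t)\,\delta(b),\qquad \tilde b=((p-1)!)^n\,b^p\,t^{(p-1)n}+\text{higher terms}.\tag{5}$$
The same holds in $\mathrm{MU}_*$.

**Proposition 4.1.** *Suppose $A$ has a weak lift, and let $m\geq1$. Every homogeneous element of $M/I_mM$ that is killed by a power of $v_m$ is nilpotent.*

*Proof.* Suppose $v_m^kb\in I_mM$ with $k\geq1$. Write this as a relation $\sum_{i=0}^ma_iy_i=0$ in degree $2n$, where $a_i=v_i$ for $i<m$, $a_m=v_m^k$ and $y_m=b$. Apply $\psi$, and use (3) and (5):
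$$0=\sum_i\tilde a_i\tilde y_i+[p](t)\,E,\qquad E=\sum_i\big(\delta(a_i)\,\tilde y_i+\psi(a_i)\,\delta(y_i)\big).$$
The first sum has order at least $(p-1)n$. The leading term of $[p](t)$ is $pt$, and $M$ is torsion free. So $E$ has order at least $(p-1)n-1$.

Now reduce $E$ modulo $J=I_m+(v_m^k)$. All the $\psi(a_i)$ vanish.

For $i<m$, the series $\delta(v_i)\in\mathrm{MU}_*((t))$ has degree $2p^i$, and so has order at least $-p^i$. Hence $\delta(a_i)\tilde y_i$ has order at least
$$(p-1)(n-p^i+1)-p^i.$$

For $i=m$, we have $[p](t)\,\delta(a_m)\equiv v_m^k-\tilde a_m$ modulo $I_m$, and $\tilde a_m$ has positive order. Since $\mathrm{MU}_*/I_m$ is a domain,
$$\delta(a_m)\equiv v_m^{k-1}t^{-p^m}+\text{higher terms}\pmod{I_m}.$$
So $\delta(a_m)\tilde b$ begins with a unit times $v_m^{k-1}b^p\,t^o$, where
$$o=(p-1)\big(n-k(p^m-1)\big)-p^m.$$

This exponent is smaller than the bounds for $i<m$, and smaller than $(p-1)n-1$. Taking the coefficient of $t^o$ in $E$ gives $v_m^{k-1}b^p\in JM$. Multiplying by $b$, we get $v_m^{k-1}b^{p+1}\in I_mM$. Induction on $k$ finishes the proof. ∎

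**Theorem 4.2.** *Suppose $\pi_*A$ is polynomial over $\mathbb Z_p$ on generators of positive even degree, finitely many in each degree. Then $A$ has a weak lift if and only if it is a sum of even suspensions of $\mathrm{BP}_p$.*

*Proof.* Suppose $A$ has a weak lift. We show that $v_0,v_1,\dots$ is a regular sequence in the polynomial ring $M$.

Assume that $v_0,\dots,v_{m-1}$ is regular, with $m\geq1$. The elements $v_0,\dots,v_m$ lie in a subring $M'$ generated by finitely many of the variables. The ring $M'/I_m$ is Cohen–Macaulay, so it has no embedded primes. If $v_m$ were a zero divisor there, it would lie in a minimal prime $\mathfrak p$. Some power of $v_m$ would then kill a homogeneous element outside $\mathfrak p$. That element is not nilpotent, contradicting Proposition 4.1.

Choose a ring map $\mathrm{BP}\to A$ in the homotopy category. By faithful flatness, $v_0,v_1,\dots$ is regular in $\pi_*A$. Hence $\mathrm{Tor}_1^{\mathrm{BP}_*}(\mathbb F_p,\pi_*A)=0$. By Nakayama's lemma, $\pi_*A$ is free over $\pi_*\mathrm{BP}_p$, and a basis gives the splitting.

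Conversely, a sum of even suspensions of $\mathrm{BP}_p$ is the $p$-completion of a spectrum with only even cells, and we may take the unit as its bottom cell. By (1), the fiber of $A^{t\mathbb T}\to A^{tC_p}$ is even. So the lift $\psi(1)=1$ on the bottom cell extends over all the cells. ∎

**Example 4.3.** Let $A$ be the $p$-completed connective cover of periodic complex bordism $\mathrm{MUP}$. It has infinite height, since it maps to $\mathrm{MUP}_p$. We have $\pi_*A=(\pi_0A)[\beta]$ and $v_i=u_i\beta^{p^i-1}$, with $u_i\in\pi_0A$. The element $u_1$ is killed by $v_2$ modulo $I_2=(p,u_1\beta^{p-1})$, but it is not nilpotent modulo $I_2$. By Proposition 4.1, $A$ has no weak lift.

## 5. Witt vectors

In this section we construct cofree cyclotomic bases. A *cyclotomic map* $f:A\to B$ is an $\mathbb E_\infty$ map together with a homotopy $\psi_Bf\simeq f^{t\mathbb T}\psi_A$ lying over the naturality homotopy of the Frobenius. We write $\mathrm{Map}_{\mathrm{cyc}}(A,B)$ for the space of these. We may assume all rings are $p$-complete.

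**Theorem 5.1.** *Let $R$ be a connective, even, $p$-complete $\mathbb E_\infty$ ring. There is a connective even cyclotomic base $\mathbb W(R)$ and an $\mathbb E_\infty$ map $\mathbb W(R)\to R$ inducing*
$$\mathrm{Map}_{\mathrm{cyc}}(A,\mathbb W(R))\simeq\mathrm{Map}_{\mathbb E_\infty}(A,R)$$
*for every connective cyclotomic base $A$.*

*Proof.* We build a tower of connective $p$-complete $\mathbb E_\infty$ rings $W_n$, starting with $W_0=0$ and $W_1=R$. Each $W_n$ comes with a lift $\psi_n:W_n\to W_{n-1}^{t\mathbb T}$ of the composite
$$W_n\xrightarrow{\varphi}W_n^{tC_p}\to W_{n-1}^{tC_p}.$$
This lift and $\varphi$ define a map
$$W_n\to Q_n:=W_n^{tC_p}\times_{W_{n-1}^{tC_p}}W_{n-1}^{t\mathbb T}.$$
Put
$$W_{n+1}=\tau_{\geq0}\big(W_n\times_{Q_n}W_n^{t\mathbb T}\big),$$
and let $\psi_{n+1}$ be the second projection. By construction it is a lift of the required kind, and it is compatible with $\psi_n$.

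Let $K_n$ be the fiber of $W_n\to W_{n-1}$. Assume inductively that $W_n$ and $K_n$ are connective and even. By (1), the fiber of $W_n^{t\mathbb T}\to Q_n$ is $(K_n\otimes S^{-\lambda})^{t\mathbb T}$. This is even, since its Tate spectral sequence is concentrated in even degrees. Therefore $W_{n+1}$ is even, $\pi_*W_{n+1}\to\pi_*W_n$ is surjective, and
$$K_{n+1}=\tau_{\ge0}(K_n\otimes S^{-\lambda})^{t\mathbb T}.$$

It follows that $\mathbb W(R)=\lim W_n$ is connective and even. Both Tate constructions commute with this limit, because the $W_n$ are connective and $B\mathbb T$ and $BC_p$ have finite skeleta. So $\lim\psi_n$ makes $\mathbb W(R)$ a cyclotomic base.

For the universal property, let $\mathcal C_n$ be the space of $\mathbb E_\infty$ maps $f_n:A\to W_n$ equipped with a homotopy $\psi_nf_n\simeq f_{n-1}^{t\mathbb T}\psi_A$ over $W_{n-1}^{tC_p}$. Here $f_{n-1}$ is the projection of $f_n$. Then
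$$\mathcal C_1=\mathrm{Map}_{\mathbb E_\infty}(A,R),\qquad \lim\mathcal C_n=\mathrm{Map}_{\mathrm{cyc}}(A,\mathbb W(R)).$$

Fix a point of $\mathcal C_n$. As $A$ is connective, lifting $f_n$ to $W_{n+1}$ amounts to lifting $A\to Q_n$ to $W_n^{t\mathbb T}$. The given homotopy exhibits $f_n^{t\mathbb T}\psi_A$ as one such lift. The fiber of $\mathcal C_{n+1}\to\mathcal C_n$ is the space of lifts equipped with a path to this one, which is contractible. ∎

**Corollary 5.2.** *If $R\neq0$, then $\mathbb W(R)$ has infinite height. Every connective cyclotomic base $A$ with $A/p\ne0$ maps to $\mathbb W(k)$ for some field $k$ of characteristic $p$.*

*Proof.* The first claim follows from Theorem 3.4. For the second, take a residue field $k$ of $\pi_0A/p$. ∎

## 6. Miscellaneous applications

We end by returning to $\mathrm{MU}$, with the lift of Example 2.3.

### 6.1 Rigidity of MU

Iterating $\psi$ gives ring maps $\psi^{(r)}:\mathrm{MU}_*\to\mathrm{MU}_*((t_1))\cdots((t_r))$. The map induced by $\psi$ sends a formal sum of Euler classes $y$ to $g_t(y)$. So by induction $\psi^{(r)}$ has coordinate
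$$x\prod_{a\neq0}\frac{x+_Fa\cdot t}{a\cdot t},\qquad a\cdot t:=[a_1](t_1)+_F\cdots+_F[a_r](t_r),\tag{6}$$
where $a$ runs over $\{0,\dots,p-1\}^r$.

**Theorem 6.1.** *Every cyclotomic map from $\mathrm{MU}_p$ to a nonzero $p$-complete cyclotomic base is injective on homotopy. Two cyclotomic maps from a connective cyclotomic base to $\mathrm{MU}_p$ that agree on $\pi_0$ modulo $p$ agree on all homotopy groups.*

*Proof.* Let $K\subset\pi_*\mathrm{MU}_p$ be the kernel of a map as in the first claim. Then $K_0=0$ by Theorem 3.4, so $K$ is killed by the augmentation $\epsilon:\pi_*\mathrm{MU}_p\to\mathbb Z_p$. For $f\in K$, all coefficients of $\psi^{(r)}(f)$ lie in $K$. Hence $\epsilon\psi^{(r)}(f)=0$ for all $r$.

Write the exponential of the universal formal group law as $x\exp(\sum_n e_nx^n)$. The $e_n$ are polynomial generators of $\mathrm{MU}_*\otimes\mathbb Q$. By (6), $\epsilon\psi^{(r)}$ sends $e_n$ to $(-1)^{n-1}q_n/n$, where
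$$q_n=\sum_{a\ne0}(a_1t_1+\dots+a_rt_r)^{-n}.$$
It suffices to show that $q_1,\dots,q_r$ are algebraically independent.

Set $t_i=\eta^{\,r+1-i}$ with $\eta>0$ real, and let $\eta\to0$. Then
$$\partial q_n/\partial t_i\sim-C_{n,i}\,t_i^{-n-1},\qquad C_{n,i}>0.$$
By the rearrangement inequality, exactly one term in the expansion of the Jacobian determinant dominates. So the Jacobian is nonzero, and $K=0$.

For the second claim, compose both maps with $\mathrm{MU}_p\to\mathbb W(\mathbb F_p)$. The composites are homotopic by Theorem 5.1, and this map is injective on homotopy by the first claim. ∎

In particular, at each prime, every cyclotomic endomorphism of $\mathrm{MU}_p$ is the identity on homotopy groups.

### 6.2 Adem relations

Formula (6) also answers the question in [CL, §5.2] about a Bullett–Macdonald identity for the operations $\mathrm{Sq}^i_{\mathrm{MU}}$. At $p=2$, the two sides of the proposed identity are $\psi^{(2)}$ applied to a class $u$ on a finite complex $Z$, with the variables $s,t$ taken in the two possible orders. Both are expansions of the single element
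$$\sum_\alpha d^\alpha s_\alpha(u)\in\mathrm{MU}^*(Z)[[s,t]]\big[(st(s+_Ft))^{-1}\big],$$
where the $d_i$ are the coefficients of the series
$$\frac{x(x+_Fs)(x+_Ft)(x+_Fs+_Ft)}{st(s+_Ft)}.$$
This series is symmetric in $s$ and $t$, so the identity holds in this ring.
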